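# Optimal sparsity oracle inequalities in deviation, with no assumption on the design

Claude

*Autonomous unpublished manuscript*

## Abstract

Alquier and Lounici proved a sparsity oracle inequality in probability for the true risk. It requires a bounded dictionary, light-tailed noise and a known bound on the ℓ¹ norm of the best coefficient vector. We assume only that $\mathbb E[Y^2\mid X]\le m^2$. We construct one estimator whose risk, with probability $1-\delta$, exceeds that of any $s$-sparse combination of $p$ arbitrary functions by at most $Cm^2\{s\log(ep/s)+\log(1/\delta)\}/n$. The estimator depends on neither $s$ nor $\delta$, and the rate is minimax optimal.

For linear regression in dimension $d$ this gives the rate $m^2(d+\log(1/\delta))/n$, which removes the factor $\log(n/d)$ from the bound of Mourtada, Vaškevičius and Zhivotovskiy. For i.i.d. data we also adapt to unknown $m$, at an additive cost of order $m^2(\log\log n)/n$. The main tool is a distribution-free local entropy bound for linear spaces under a truncated $L^2$ distance.

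## 1. Setting and previous results

We observe independent pairs $Z_i=(X_i,Y_i)\in\mathcal X\times\mathbb R$, $1\le i\le n$. They need not be identically distributed, so deterministic designs are included. Let $P$ be the average of their laws and $P_n$ the empirical measure. For measurable $h:\mathcal X\to\mathbb R$, put
$$R(h)=P(y-h(x))^2,\qquad \|h\|^2=Ph^2 .$$
Our only assumption is that, for some $m>0$,
$$\mathbb E[Y_i^2\mid X_i]\le m^2\quad\text{almost surely, for all } i. \tag{M}$$
In the model $Y_i=f(X_i)+W_i$ with centred noise of conditional variance at most $\sigma^2$, this holds with $m^2=\|f\|_\infty^2+\sigma^2$.

For a dictionary $\phi_1,\dots,\phi_p$, write $f_\theta=\sum_j\theta_j\phi_j$, and let $|\theta|_0$ be the number of nonzero coordinates of $\theta$. Put $H(s)=s\log(ep/s)$, with $H(0)=0$. The letters $c,C,C_0,C_1,\dots$ denote positive absolute constants. The values of $c$ and $C$ may change between occurrences.

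**The theorem of Alquier and Lounici** [1, Theorem 3.1]. Assume that $f$ is bounded, that the noise satisfies Bernstein's moment condition, and that $\max_j\|\phi_j\|_\infty\le L$. Assume also that a global minimizer $\bar\theta$ of $R(f_\theta)$ satisfies $|\bar\theta|_1\le K$. Then, with $s=|\bar\theta|_0$, a Gibbs estimator satisfies with probability $1-\delta$
$$R(f_{\tilde\theta})\le R(f_{\bar\theta})+\frac{3L^2}{n^2}+\frac{8\mathcal C}{n}\Big[s\log\frac{e(K+1)np}{\alpha s}+\log\frac{2}{(1-\alpha)\delta}\Big]. \tag{1}$$
Here $\alpha\in(0,1)$ is a parameter of the prior, and $\mathcal C\ge 8\sigma^2+(2\|f\|_\infty+L(2K+1))^2$. The estimator uses $K$ and $\mathcal C$. The authors describe the removal of the condition $|\bar\theta|_1\le K$ as a difficult problem.

**Other sparse bounds.** For deterministic design and Gaussian noise, exact oracle inequalities with remainder of order $\sigma^2H(s)/n$ are known in expectation [1, 22] and in deviation [4, 8]. For random design, the sequential methods of [10, 13, 21] give bounds in expectation, with logarithmic factors in $n$ and, in some cases, in the size of $\theta$ or of the design.

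**The best known distribution-free bound.** Consider i.i.d. data and a single linear space $V$ of dimension $d$. Mourtada, Vaškevičius and Zhivotovskiy [19] constructed an estimator, depending on $m$ and $\delta$, such that under (M), with probability $1-\delta$,
$$R(\hat f)\le\inf_{h\in V}R(h)+Cm^2\,\frac{d\log(n/d)+\log(1/\delta)}{n}. \tag{2}$$
Tajdini, Lee, Scarlett and Jamieson [24] (November 2026) quote (2) as the best known guarantee and leave its optimality undecided.

The factor $\log(n/d)$ comes from the size of a net of the clipped linear class. A net of the clipped $s$-sparse class similarly adds $s\log(n/s)$ to $H(s)$. This term is harmless when $p\ge n$, but not in general.

In expectation, the rate $m^2d/n$ is attained by the Forster–Warmuth estimator and by truncated least squares [12, 19]. However, both can have excess risk of order $m^2$ with constant probability [19]. Deviation bounds of order $(d+\log(1/\delta))/n$ are known under moment-equivalence conditions on the design [2, 18]. The deviation bound of [15] requires bounded covariates and a bounded comparator.

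## 2. New results

Let $(V_k)_{k\in\mathcal K}$ be a finite or countable family of finite-dimensional linear spaces of measurable real functions on $\mathcal X$. These functions need not be bounded or integrable. Let $\pi_k>0$ satisfy $\sum_k\pi_k\le1$, and set
$$w_k=1+\dim V_k+\log(1/\pi_k).$$

**Theorem 1.** *There is an estimator $\hat f$, depending only on the data, on $(V_k,\pi_k)_k$ and on $m$, with the following property. Under* (M), *for every $\delta\in(0,1)$, with probability at least $1-\delta$,*
$$R(\hat f)\le\inf_{k\in\mathcal K}\ \inf_{h\in V_k}\Big\{R(h)+Cm^2\,\frac{w_k+\log(1/\delta)}{n}\Big\}.$$

For a single space of dimension $d\ge1$, the remainder is $Cm^2(d+\log(1/\delta))/n$. This removes the logarithm from (2). It also removes the dependence of the estimator on $\delta$, and the assumption of identical distributions.

**Corollary 2 (sparse regression).** *Let $\phi_1,\dots,\phi_p$ be arbitrary measurable functions, and let $\mathrm{rk}$ be the dimension of their span. There is an estimator, depending only on the data, the dictionary and $m$, such that under* (M), *for every $\delta\in(0,1)$, with probability at least $1-\delta$,*
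$$R(\hat f)\le\inf_{\theta\in\mathbb R^p}\Big\{R(f_\theta)+Cm^2\,\frac{\min\{H(|\theta|_0),\mathrm{rk}\}+\log(e/\delta)}{n}\Big\}. \tag{3}$$
*If $L_2:=\max_j\|\phi_j\|\in(0,\infty)$, then on the same event*
$$R(\hat f)\le\inf_{\theta\ne0}\Big\{R(f_\theta)+CmL_2|\theta|_1\sqrt{\frac1n\log\Big(e+\frac{pm}{L_2|\theta|_1\sqrt n}\Big)}\Big\}+Cm^2\frac{\log(ep/\delta)}{n}. \tag{4}$$

Under the hypotheses of (1) we may take $m^2=\sigma^2+\|f\|_\infty^2\le\mathcal C$. Inequality (3) then improves on (1) in four ways.

- The quantities $K$ and $L$ disappear from the assumptions and from the bound.
- The comparator is any $\theta$, rather than a global minimizer of the risk.
- The factor $n$ disappears from the logarithm.
- The noise needs only a bounded conditional variance.

Knowledge of $m$ can also be dropped.

**Theorem 3 (unknown $m$).** *Suppose that the data are i.i.d. and $n\ge3$. For each $\delta\in(0,1)$ there is an estimator $\tilde f$, depending only on the data, on $(V_k,\pi_k)_k$ and on $\delta$, with the following property. Whenever* (M) *holds, with probability at least $1-\delta$,*
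$$R(\tilde f)\le\inf_k\inf_{h\in V_k}\Big\{R(h)+Cm^2\,\frac{w_k+\log(1/\delta)+\log\log n}{n}\Big\}.$$

In sparse regression with $s\ge1$, the term $\log\log n$ is at most $H(s)$ as soon as $p\ge\log n$. We do not know whether it is needed otherwise.

**Proposition 4 (optimality).** *Let $1\le s\le p$, $n\ge1$, $m>0$ and $0<\delta\le1/4$. There is a dictionary of $p$ functions such that, for every estimator, some i.i.d. model with $Y=f_\theta(X)\in\{0,m\}$ and $|\theta|_0\le s$ gives, with probability at least $\delta$,*
$$R(\hat f)-R(f_\theta)\ge cm^2\min\Big\{1,\frac{H(s)+\log(1/\delta)}{n}\Big\}.$$

The estimator of Corollary 2 is bounded by $m$, so its risk never exceeds $4m^2$. Corollary 2 and Proposition 4 therefore determine the minimax rate in deviation under (M), up to an absolute constant. The proposition also shows that $m^2$ cannot be replaced by the noise variance. Its proof is a standard argument, included for completeness.

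Our estimators are not of the form $f_{\hat\theta}$. This is unavoidable (Section 9). We have not optimized the constants, and we make no claim of computational efficiency.

### Idea of the proof

Clipped linear functions do not have bounded local entropy in $L^2$. For example, clipped affine functions on the plane can single out any one of arbitrarily many points on a circle. We therefore localize with
$$\Delta(v)=P(v^2\wedge1),$$
applied to the difference $v$ of the *unclipped* functions. Lemma 6 shows that the resulting local entropy is $O(d)$ for every distribution. The estimator clips twice, at $2m$ for training and at $m$ for prediction. The gap between these levels produces negative terms that absorb the errors measured in $\Delta$.

Several ingredients are borrowed. Truncated loss differences are used by Audibert and Catoni [2], and related bounded pairwise comparisons underlie ρ-estimation [3]. The quadratic correction in our criterion comes from $Q$-aggregation [9, 17]. Lemma 6 combines Haussler's packing bound [14], an exchangeability argument for leverage scores [7, 12, 19], and random sampling in the style of Clarkson and Shor [6].

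## 3. The estimator

To define and analyse the estimator of Theorem 1 we take $m=1$. In general, divide the responses by $m$ and multiply the output by $m$.

Write $\mathrm{cl}_b(u)=\max\{-b,\min\{u,b\}\}$. Set
$$\bar h=\mathrm{cl}_2(h),\qquad \ell_h(x,y)=(y-\bar h(x))^2,\qquad \gamma=2^{-8},\qquad\tau=2^{20}.$$
Define
$$T(h,h')=P_n\,\mathrm{cl}_\tau(\ell_h-\ell_{h'})+\gamma P_n(\bar h-\bar h')^2,\qquad \mathrm{pen}(k)=Aw_k/n,$$
where the absolute constant $A$ is fixed in Section 6. The first term of $T$ is antisymmetric in $(h,h')$.

A *mixture* is a finite list $(\rho_a,k_a,h_a)_a$, where $\rho$ is a probability vector and $h_a\in V_{k_a}$. Call it *stable* if, for every $l\in\mathcal K$ and $h\in V_l$,
$$\sum_a\rho_a\big\{T(h_a,h)+\mathrm{pen}(k_a)\big\}\le \mathrm{pen}(l)+\gamma\sum_{a,b}\rho_a\rho_bP_n(\bar h_a-\bar h_b)^2+\frac1n. \tag{5}$$
The estimator takes a stable mixture and returns
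$$\hat f=\mathrm{cl}_1\Big(\sum_a\rho_a\bar h_a\Big).$$

We use the existence of symmetric equilibria in finite symmetric games [20, Theorem 2]. It says that for every real square matrix $Q$ there is a probability vector $\rho$ with
$$\sum_a\rho_aQ_{aj}\le\sum_{a,b}\rho_a\rho_bQ_{ab}\quad\text{for every } j. \tag{6}$$

**Lemma 5.** *A stable mixture exists for every sample and can be chosen measurably.*

*Proof.* Fix a basis of each $V_k$. Call a mixture rational if its weights and the coordinates of its functions are rational.

We have $|T|\le\tau+1$. Fix $k_0\in\mathcal K$, and let
$$\mathcal K_0=\{k:\mathrm{pen}(k)\le\mathrm{pen}(k_0)+2(\tau+1)\}.$$
This set is finite because $\sum_ke^{-w_k}\le1$. For $l\notin\mathcal K_0$, condition (5) follows from the same condition at $(k_0,0)$.

The value $T(h,h')$ is a uniformly continuous function of the vectors $(\bar h(X_i))_i$ and $(\bar h'(X_i))_i$ in $[-2,2]^n$. Hence there is a finite set of pairs $(k_a,h_a)$ with rational coordinates and the following property. For every $l\in\mathcal K_0$ and $h\in V_l$, some $a$ satisfies $k_a=l$ and
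$$\sup_g|T(g,h)-T(g,h_a)|\le 1/(3n).$$

Apply (6) to $Q_{ab}=T(h_a,h_b)+\mathrm{pen}(k_a)-\mathrm{pen}(k_b)$. The antisymmetric terms cancel on the right side. This gives (5) with $1/(3n)$ in place of $1/n$. A small perturbation of $\rho$ then gives a rational stable mixture.

There are countably many rational mixtures. By continuity, it suffices to check (5) for $h$ with rational coordinates. Selecting the first stable mixture in a fixed enumeration is therefore measurable. ∎

## 4. A distribution-free local entropy bound

Let $\mathcal Z$ be a measurable space. A *link* is a measurable map $\psi:\mathcal Z\times\mathbb R\to[-1,1]$ such that each $\psi(z,\cdot)$ is nondecreasing, is 1-Lipschitz and vanishes at $0$. For a function $v$ on $\mathcal Z$, write $\psi(v)$ for the function $z\mapsto\psi(z,v(z))$.

In this section and the next, $d\ge1$ is an integer and $W$ is a linear space of measurable real functions on $\mathcal Z$, with $\dim W\le d$.

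Haussler's theorem [14, Corollary 3] concerns classes of $[0,1]$-valued functions of pseudo-dimension at most $d$. It states that, for every probability measure $\nu$ and $0<\varepsilon\le1$, an $\varepsilon$-separated subset in $L^1(\nu)$ has at most $e(d+1)(2e/\varepsilon)^d$ elements.

The class $\{\psi(v):v\in W\}$ has pseudo-dimension at most $d$. Indeed, any $d+1$ points satisfy a nontrivial relation $\sum_ic_iv(z_i)=0$ for all $v\in W$. If they were shattered, monotonicity would give $v,v'\in W$ with $c_i(v-v')(z_i)>0$ whenever $c_i\ne0$, contradicting the relation.

If two functions of this class are at $L^2(\nu)$ distance more than $\varepsilon$, their rescalings to $[0,1]$ are at $L^1(\nu)$ distance more than $\varepsilon^2/4$. Since $e(d+1)\le(2e)^d$ and $4e\le 11$, we obtain for $0<\varepsilon\le1$:
$$\text{every $\varepsilon$-separated subset of }\{\psi(v):v\in W\}\text{ in }L^2(\nu)\text{ has at most }(11/\varepsilon)^{2d}\text{ elements.} \tag{7}$$
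The next lemma localizes this bound.

**Lemma 6.** *Let $\mu$ be a finitely supported probability measure, $\psi$ a link, and $0<\varepsilon\le r\le1$. Suppose that $v_1,\dots,v_N\in W$ satisfy*
$$\mu(v_j^2\wedge1)\le r^2\ \text{ for all } j,\qquad \|\psi(v_i)-\psi(v_j)\|_{L^2(\mu)}>\varepsilon\ \text{ for } i\ne j.$$
*Then $N\le(170\,r/\varepsilon)^{3d}$.*

*Proof.* If $r>1/2$, this follows from (7). Assume $r\le1/2$ and put $n_0=\lceil d/r^2\rceil$, so that $d\le n_0r^2\le5d/4$. For $\zeta=(\zeta_1,\dots,\zeta_{n_0})\in\mathcal Z^{n_0}$, define
$$q(v)=\sum_{i\le n_0}v(\zeta_i)^2,\qquad \lambda(z)=\sup\{v(z)^2:v\in W,\ q(v)\le1\}\in[0,\infty].$$

*Step 1: average leverage.* We claim that if the $\zeta_i$ are i.i.d. with a finitely supported law $\nu$, then
$$\mathbb E\,\nu(\lambda\wedge1)\le\frac{2d}{n_0+1}\le2r^2. \tag{8}$$
Draw one more independent point $\zeta_0$ from $\nu$. Let $\Pi$ be the orthogonal projector of $\mathbb R^{n_0+1}$ onto $\{(v(\zeta_i))_{0\le i\le n_0}:v\in W\}$. If $q(v)\le1$, the Cauchy–Schwarz inequality gives
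$$v(\zeta_0)^2\le\Pi_{00}\,\big(1+v(\zeta_0)^2\big).$$
Since $u/(1+u)\ge(u\wedge1)/2$ for $u\ge0$, we get $\lambda(\zeta_0)\wedge1\le2\Pi_{00}$. By exchangeability, $\mathbb E\Pi_{00}=\mathbb E\operatorname{tr}\Pi/(n_0+1)\le d/(n_0+1)$. This proves (8).

*Step 2: one ellipsoid contains many of the $v_j$.* Draw the $\zeta_i$ independently from $\mu$. Fix $j$ and let $G=\{|v_j|\le1\}$. Then $\mu(G^c)\le r^2\le1/4$. The event $E$ that all the $\zeta_i$ lie in $G$ has probability at least
$$(1-r^2)^{n_0}\ge\exp(-\tfrac43n_0r^2)\ge e^{-2d}.$$
Conditionally on $E$, the $\zeta_i$ are i.i.d. with law $\mu(\cdot\mid G)$. Applying (8) to this law for the second bound below, we get
$$\mathbb E[q(v_j)\mid E]\le\tfrac43n_0r^2\le2d,\qquad \mathbb E[\mu(\lambda\wedge1)\mid E]\le\mu(G^c)+2r^2\le3r^2.$$
By Markov's inequality, the two inequalities
$$q(v_j)\le8d,\qquad \mu(\lambda\wedge1)\le12r^2 \tag{9}$$
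hold together with conditional probability at least $1/2$. They therefore hold with unconditional probability at least $e^{-2d}/2$.

Summing over $j$, we find a realization $\zeta$ for which (9) holds for all $j$ in a set $I$ with $|I|\ge Ne^{-2d}/2$. Fix this realization and put $U=\{\lambda>1\}$. Then $\mu(U)\le12r^2$.

*Step 3: covering outside $U$.* Let $b(v)=\mu(v^2\mathbf 1_{U^c})$. Every $v\in\ker q$ vanishes on $U^c$, since $\lambda$ is finite there. Choose a basis $e_1,\dots,e_{d'}$ of a complement of $\ker q$ in $W$ that is orthonormal for $q$ and orthogonal for $b$. Put $\beta_i=b(e_i)$. On $U^c$ we have $\lambda=\sum_ie_i^2$, so
$$\sum_i\beta_i=\mu(\lambda\mathbf 1_{U^c})\le12r^2.$$
If $v=\sum_i\alpha_ie_i$ modulo $\ker q$, then $q(v)=|\alpha|_2^2$ and $b(v)=\sum_i\beta_i\alpha_i^2$.

Put $\beta_0=\varepsilon^2/(512d)$ and $|\alpha|_*^2=\sum_i(\beta_i+\beta_0)\alpha_i^2$. Take a maximal $\varepsilon/4$-separated subset, for the norm $|\cdot|_*$, of the Euclidean ball of radius $\sqrt{8d}$. The open $|\cdot|_*$-balls of radius $\varepsilon/8$ around its points are disjoint. They lie in the Euclidean ball of radius $2\sqrt{8d}$, because $\varepsilon/(8\sqrt{\beta_0})=\sqrt{8d}$.

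By comparison of volumes and the arithmetic–geometric mean inequality, the number of points is at most
$$\prod_{i=1}^{d'}2\sqrt{1+\beta_i/\beta_0}\le2^d\Big(1+\frac{6144\,r^2}{\varepsilon^2}\Big)^{d/2}\le(160\,r/\varepsilon)^d.$$
Thus $I$ splits into at most $(160\,r/\varepsilon)^d$ cells, within each of which $b(v_i-v_j)\le\varepsilon^2/4$.

*Step 4: packing inside $U$.* Let $i\ne j$ lie in the same cell. Since $\psi$ is 1-Lipschitz,
$$\mu\big((\psi(v_i)-\psi(v_j))^2\mathbf 1_U\big)>3\varepsilon^2/4.$$
If $\mu(U)=0$, each cell therefore has at most one element. Otherwise, since $\mu(U)\le12r^2$, the functions $\psi(v_j)$ of a cell are $\varepsilon/(4r)$-separated in $L^2(\mu(\cdot\mid U))$. By (7), a cell has at most $(44\,r/\varepsilon)^{2d}$ elements. Hence
$$N\le2e^{2d}(160\,r/\varepsilon)^d(44\,r/\varepsilon)^{2d}\le(170\,r/\varepsilon)^{3d}.\qquad∎$$

## 5. A uniform deviation inequality

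Call a measurable map $F:\mathcal Z\times\mathbb R\to\mathbb R$ *admissible* if each $F(z,\cdot)$ is 1-Lipschitz, vanishes at $0$ and has total variation at most $1$. Then $|F(z,u)|\le|u|\wedge1$. Moreover, $F$ is the difference of the two links $\int_0^u(\partial_sF(z,s))_\pm\,ds$. The map $F_0(z,u)=(u^2\wedge1)/2$ is admissible.

**Proposition 7.** *Let $Z_1,\dots,Z_n$ be independent with average law $P$. Let $F$ be admissible, $0<\eta\le1$ and $t>0$. With probability at least $1-e^{-t}$, for all $v\in W$,*
$$|(P_n-P)F(v)|\le\eta\,\Delta(v)+C_0\,\frac{d+t}{\eta n}.$$

We use two standard facts, both valid without identical distributions. Let $\mathcal G$ be a countable class of functions bounded by $1$ that contains $0$. Put $S=\sup_{g\in\mathcal G}|(P_n-P)g|$.

* **Symmetrization and Dudley's bound** [5, Chapters 11 and 13]. Let $\mathcal N(\varepsilon)$ be the packing number of $\mathcal G$ in $L^2(P_n)$, and let $\hat r^2\ge\sup_gP_ng^2$. Then
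$$\mathbb ES\le Cn^{-1/2}\,\mathbb E\int_0^{\hat r}\sqrt{1+\log\mathcal N(\varepsilon)}\,d\varepsilon.$$
* **Talagrand's inequality** [16, Theorem 1.1]. If $\sup_gPg^2\le r^2$, then with probability at least $1-e^{-t}$,
$$S\le C\big(\mathbb ES+r\sqrt{t/n}+t/n\big).$$

*Proof of Proposition 7.* For $r>0$, let
$$W_r=\{v\in W:\Delta(v)\le r^2\},\qquad S_r(F)=\sup_{v\in W_r}|(P_n-P)F(v)|,\qquad \hat r^2=\sup_{v\in W_r}P_n(v^2\wedge1).$$
All the expressions involved are continuous in $v$. The suprema may therefore be taken over a countable dense subset of $W_r$ containing $0$.

Apply Lemma 6, with $\mu=P_n$ and radius $\hat r\le1$, to each of the two links whose difference is $F$. Since $\int_0^1\sqrt{1+3d\log(170/u)}\,du\le C\sqrt d$, Dudley's bound gives
$$\mathbb ES_r(F)\le C_1\sqrt{d/n}\;\mathbb E\hat r. \tag{10}$$
We also have $\hat r^2\le r^2+2S_r(F_0)$. Using (10) for $F_0$, we get
$$\mathbb E\hat r^2\le r^2+2C_1\sqrt{d/n}\,(\mathbb E\hat r^2)^{1/2},\qquad\text{hence}\qquad (\mathbb E\hat r^2)^{1/2}\le r+2C_1\sqrt{d/n}.$$
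Insert this into (10) and apply Talagrand's inequality. For some $C_2\ge1$ and all $r,t>0$, with probability at least $1-e^{-t}$,
$$S_r(F)\le C_2\Big(r\sqrt{\frac{d+t}{n}}+\frac{d+t}{n}\Big). \tag{11}$$

For integers $j\ge1$, put $r_j^2=(2C_2/\eta)^2(d+t+j)/n$. Apply (11) with $(r_j,t+j)$ in place of $(r,t)$. Since $\sum_{j\ge1}e^{-j}<1$, with probability at least $1-e^{-t}$ we have $S_{r_j}(F)\le\eta r_j^2$ for all $j$.

Given $v\in W$, take the least $j$ with $\Delta(v)\le r_j^2$. Then $r_j^2\le\Delta(v)+r_1^2$, and the claim follows with $C_0=8C_2^2$. ∎

## 6. Proof of Theorem 1

We prove a slightly stronger statement, which is used again in Section 8.

**Proposition 8.** *Assume* (M). *Fix $k^*\in\mathcal K$, $h^*\in V_{k^*}$ with $R(h^*)<\infty$, and $\delta\in(0,1)$. With probability at least $1-\delta$,*
$$R(\hat f)+2^{-11}\|\hat f-h^*\|^2\le R(h^*)+Cm^2\,\frac{w_{k^*}+\log(1/\delta)}{n}.$$

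The infimum in Theorem 1 is deterministic and finite. The theorem follows by applying the proposition to a pair that attains the infimum up to $m^2/n$. The extra $m^2/n$ is absorbed in the constant because $w_k\ge1$.

*Proof.* Take $m=1$ and $t=\log(2/\delta)$.

**Step 1: two uniform bounds.** We show that there is an absolute constant $C_3$, independent of $A$, for which the following holds with probability at least $1-\delta$. For all $k,l\in\mathcal K$, $h\in V_k$ and $h'\in V_l$,
$$R(\bar h)-R(\bar h^*)+\gamma\|\bar h-\bar h^*\|^2\le T(h,h^*)+\frac\gamma8\Delta(h-h^*)+C_3\frac{w_k+t}{n}, \tag{12}$$
$$\gamma P_n(\bar h-\bar h')^2\le\frac18\Delta(h-h')+C_3\frac{w_k+w_l+t}{n}. \tag{13}$$
We will use the pointwise bound
$$(\bar h-\bar h')^2\le16\big((h-h')^2\wedge1\big). \tag{14}$$

To prove (13), apply Proposition 7 to $F_0$ and $W=V_k+V_l$, with $\eta=1/2$ and confidence parameter $t+\log(1/(\pi_k\pi_l))$. Outside an event of probability $\pi_k\pi_le^{-t}$,
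$$P_n\big((h-h')^2\wedge1\big)\le2\Delta(h-h')+4C_0(w_k+w_l+t)/n.$$
Together with (14) and $32\gamma=1/8$, this gives (13). The total failure probability is at most $e^{-t}$.

To prove (12), put $\omega(y)=4+2|y|$. By (M), $\mathbb E[\omega(Y_i)^2\mid X_i]\le36$. Since $\omega\ge1$, every function $v$ of $x$ alone satisfies
$$\Delta(\omega v)\le P\big(\omega^2(v^2\wedge1)\big)\le36\,\Delta(v). \tag{15}$$

We first bound the truncation bias. Let $D=\ell_h-\ell_{h^*}$. Then $|D|\le\omega|\bar h-\bar h^*|$, so (14) and (15) give $PD^2\le576\,\Delta(h-h^*)$. Since $|D-\mathrm{cl}_\tau D|\le D^2/(4\tau)$,
$$R(\bar h)-R(\bar h^*)=PD\le P\,\mathrm{cl}_\tau D+2^{-12}\Delta(h-h^*). \tag{16}$$

To control the fluctuations, we absorb the heavy-tailed factor $\omega$ into the linear space. For $z=(x,y)$, define $G(z,u)=\mathrm{cl}_2\big(h^*(x)+u/\omega(y)\big)$ and
$$F(z,u)=\mathrm{cl}_\tau\big((y-G(z,u))^2-\ell_{h^*}(z)\big)+\gamma\big(G(z,u)-\bar h^*(x)\big)^2 .$$
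Both terms vanish at $u=0$, and each is monotone on each of two complementary half-lines. The first is 1-Lipschitz in $u$ and takes values in $[-\tau,\tau]$. The second is $2\gamma$-Lipschitz and takes values in $[0,16\gamma]$. Hence $F/(5\tau)$ is admissible.

Consider the linear space
$$W=\{(x,y)\mapsto\omega(y)v(x):\ v\in V_k+\mathbb Rh^*\},$$
of dimension at most $\dim V_k+1$. For $\tilde v=\omega\,(h-h^*)\in W$ we have
$$P_nF(\tilde v)=T(h,h^*),\qquad PF(\tilde v)=P\,\mathrm{cl}_\tau D+\gamma\|\bar h-\bar h^*\|^2.$$
Apply Proposition 7 to $F/(5\tau)$, with $\eta=2^{-12}/(180\tau)$ and confidence parameter $t+\log(1/\pi_k)$. By (15), outside an event of probability $\pi_ke^{-t}$, every $h\in V_k$ satisfies
$$PF(\tilde v)\le T(h,h^*)+2^{-12}\Delta(h-h^*)+C(w_k+t)/n.$$
Combining this with (16) gives (12), since $\gamma/8=2^{-11}$. The total failure probability is again at most $e^{-t}$.

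**Step 2: the gain from clipping twice.** For $b\ge1$ and any $u$ with $\|u\|<\infty$,
$$R(\mathrm{cl}_bu)+\|u-\mathrm{cl}_bu\|^2\le R(u). \tag{17}$$
Indeed, the cross term $2P\big((u-\mathrm{cl}_bu)(\mathrm{cl}_bu-y)\big)$ is nonnegative, because $|\mathbb E[Y_i\mid X_i]|\le1$.

Let $(\rho_a,k_a,h_a)_a$ be the selected mixture. Put $g=\sum_a\rho_a\bar h_a$, so that $\hat f=\mathrm{cl}_1g$. Define
$$J=\sum_a\rho_a\|\bar h_a-\hat f\|^2,\qquad B=\sum_a\rho_a\|\bar h_a-\bar h^*\|^2,\qquad \bar w=\sum_a\rho_aw_{k_a}.$$
The bias–variance identity and (17) give
$$\sum_a\rho_aR(\bar h_a)=R(g)+\sum_a\rho_a\|\bar h_a-g\|^2\ge R(\hat f)+\|g-\hat f\|^2+\sum_a\rho_a\|\bar h_a-g\|^2=R(\hat f)+J. \tag{18}$$

Since $|\hat f|\le1$, every function $h$ satisfies $|h-\hat f|\wedge1\le|\bar h-\hat f|$ pointwise. This is where the two different clipping levels are used. As $u\mapsto|u|\wedge1$ is subadditive, it follows that
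$$\Delta(h-h')\le2\|\bar h-\hat f\|^2+2\|\bar h'-\hat f\|^2\quad\text{for all } h,h'.$$
Also $\|\bar h^*-\hat f\|^2\le2J+2B$. Therefore
$$\sum_{a,b}\rho_a\rho_b\,\Delta(h_a-h_b)\le4J,\qquad \sum_a\rho_a\,\Delta(h_a-h^*)\le6J+4B. \tag{19}$$

**Step 3: conclusion.** Work on the event of Step 1. Averaging (12) over the mixture and using (18) and (19), we obtain
$$R(\hat f)+J-R(\bar h^*)+\gamma B\le\sum_a\rho_aT(h_a,h^*)+\frac J4+\frac{\gamma B}2+C_3\frac{\bar w+t}{n}.$$
Stability (5) at $(k^*,h^*)$, followed by (13) and (19), gives
$$\sum_a\rho_aT(h_a,h^*)\le A\frac{w_{k^*}-\bar w}{n}+\frac J2+C_3\frac{2\bar w+t}{n}+\frac1n.$$
Fix $A=3C_3$. The terms in $\bar w$ cancel, leaving
$$R(\hat f)+\frac J4+\frac{\gamma B}{2}\le R(\bar h^*)+\frac{Aw_{k^*}+2C_3t+1}{n}.$$
On the left, $J/4+\gamma B/2\ge(\gamma/4)\|\hat f-\bar h^*\|^2$. On the right, (17) gives $R(\bar h^*)\le R(h^*)-\|h^*-\bar h^*\|^2$. Finally,
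$$\frac\gamma4\|\hat f-\bar h^*\|^2+\|\bar h^*-h^*\|^2\ge\frac\gamma8\|\hat f-h^*\|^2.$$
This proves the proposition. ∎

## 7. Proof of Corollary 2

For $S\subseteq\{1,\dots,p\}$, take $V_S=\operatorname{span}\{\phi_j:j\in S\}$ with weight $\pi_S=2^{-|S|-2}\binom p{|S|}^{-1}$. Add one more copy of the full span, with weight $1/2$. The weights sum to at most $1$.

Since $\log\binom ps\le H(s)$ and $s\le H(s)$, we have $w_S\le3H(|S|)+3$. The extra model has $w\le\mathrm{rk}+2$. Theorem 1 now gives (3).

Inequality (4) follows from (3) by Maurey's argument, as in [22]. Fix $\theta\ne0$ and an integer $s\ge1$. Average $s$ independent random functions, each equal to $|\theta|_1\operatorname{sign}(\theta_j)\phi_j$ with probability $|\theta_j|/|\theta|_1$. The expected risk of this average is at most $R(f_\theta)+L_2^2|\theta|_1^2/s$. Hence some $\theta'$ with $|\theta'|_0\le s$ has risk at most this value.

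Put
$$a=L_2|\theta|_1\sqrt n/m,\qquad \Lambda=\log(e+p/a),\qquad s=\lceil a/\sqrt\Lambda\rceil.$$
Then $L_2^2|\theta|_1^2/s\le m^2a\sqrt\Lambda/n$. If $s=1$, then $H(|\theta'|_0)\le\log(ep)$. If $s\ge2$, then $s\le2a/\sqrt\Lambda$. As $H$ is increasing on $[0,p]$, in this case
$$H(|\theta'|_0)\le s\log(e+ep/s)\le\frac{2a}{\sqrt\Lambda}\big(1+\tfrac12\log\Lambda+\Lambda\big)\le5a\sqrt\Lambda.$$
Evaluating (3) at $\theta'$ proves (4). ∎

## 8. Proof of Theorem 3

**Construction.** Put $N=\lfloor n/3\rfloor$ and $\delta'=\delta/4$, and take three disjoint blocks of $N$ observations. Let $M_0$ be the largest $|Y_i|$ in the first block. In the other two blocks, replace $Y$ by $Y'=\mathrm{cl}_{M_0}(Y)$. If $M_0=0$, return $\tilde f=0$.

Otherwise, put
$$j_0=\lceil\log_4(N/\delta')\rceil,\qquad t=\log\frac{2(j_0+1)^2}{\delta'},\qquad M_j=2^{-j}M_0,\qquad M_{jl}=M_j\vee M_l,$$
for $0\le j,l\le j_0$. Let $u_j$ be the estimator of Theorem 1, computed on the second block with $M_j$ in place of $m$. Then $|u_j|\le M_j$.

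With $P_N$ the empirical measure of the third block, define
$$T'(j,l)=P_N\,\mathrm{cl}_{64M_{jl}^2}\big((y'-u_j)^2-(y'-u_l)^2\big)+\tfrac14P_N(u_j-u_l)^2,$$
$$Q_{jl}=T'(j,l)+A'(M_j^2-M_l^2)\,t/N,$$
where the absolute constant $A'$ is fixed below. Let $\rho$ be the first rational probability vector, in a fixed enumeration, that satisfies (6) up to an additive error $M_{j_0}^2/N$. Return $\tilde f=\sum_j\rho_ju_j$.

For the analysis, fix $k$ and $h\in V_k$ with $R(h)<\infty$. As before, it suffices to prove the bound for this pair. Let $R'$ denote the risk with response $Y'$, given the first block.

**First block.** By Markov's inequality and a union bound, $M_0\le m\sqrt{N/\delta'}$ with probability at least $1-\delta'$.

Let $\kappa(u)=\mathbb P(|Y|>u)$. For $\epsilon\in(0,1)$ we have $\mathbb P(\kappa(|Y|)>\epsilon)\le1-\epsilon$, and hence $\mathbb P(\kappa(M_0)>\epsilon)\le(1-\epsilon)^N$. Thus $\kappa(M_0)\le\log(1/\delta')/N$ with probability at least $1-\delta'$.

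Condition on a first block with both properties. The function $b(x)=\mathbb E[Y-Y'\mid X=x]$ satisfies, by the conditional Cauchy–Schwarz inequality,
$$\|b\|^2\le m^2\kappa(M_0)\le m^2\log(1/\delta')/N. \tag{20}$$

Assume for now that $M_0>0$. Then $M_{j_0}\le m$, so some index $*\in\{0,\dots,j_0\}$ satisfies $m\wedge M_0\le M_*\le2m$. In particular, $\mathbb E[Y'^2\mid X]\le M_*^2$.

**Second block.** By Proposition 8, with probability at least $1-\delta'$,
$$R'(u_*)+2^{-11}\|u_*-h\|^2\le R'(h)+Cm^2(w_k+t)/N. \tag{21}$$

**Third block.** Condition also on the second block. The function $D=(y'-u_j)^2-(y'-u_*)^2$ satisfies $PD^2\le16M_{j*}^2\|u_j-u_*\|^2$. Clipping it at $64M_{j*}^2$ therefore changes its mean by at most $\|u_j-u_*\|^2/16$.

The summands of $T'(j,*)$ are bounded by $65M_{j*}^2$ and have second moment at most $25M_{j*}^2\|u_j-u_*\|^2$. Similarly, $(u_j-u_l)^2$ is bounded by $4M_{jl}^2$ and has second moment at most $4M_{jl}^2\|u_j-u_l\|^2$.

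Apply Bernstein's inequality and a union bound over at most $2(j_0+1)^2$ events. With probability at least $1-\delta'$, for all $j,l$,
$$R'(u_j)-R'(u_*)+\tfrac18\|u_j-u_*\|^2\le T'(j,*)+C_4(M_j^2+M_*^2)\,t/N,$$
$$P_N(u_j-u_l)^2\le2\|u_j-u_l\|^2+C_4(M_j^2+M_l^2)\,t/N.$$
Put $\overline{M^2}=\sum_j\rho_jM_j^2$. The definition of $\rho$ and the second inequality give
$$\sum_j\rho_jT'(j,*)\le\frac12\sum_{j,l}\rho_j\rho_l\|u_j-u_l\|^2+\Big(A'M_*^2-A'\overline{M^2}+\tfrac12C_4\overline{M^2}\Big)\frac tN+\frac{M_*^2}{N}.$$
Fix $A'=2C_4$. Average the first inequality over $\rho$, and use convexity of $\|\cdot\|^2$ together with the identity
$$\sum_j\rho_jR'(u_j)=R'(\tilde f)+\frac12\sum_{j,l}\rho_j\rho_l\|u_j-u_l\|^2.$$
The total coefficient of $\overline{M^2}$ is negative, so we obtain
$$R'(\tilde f)+\tfrac18\|\tilde f-u_*\|^2\le R'(u_*)+Cm^2t/N.$$
Adding (21) gives
$$R'(\tilde f)+2^{-12}\|\tilde f-h\|^2\le R'(h)+Cm^2(w_k+t)/N. \tag{22}$$
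If $M_0=0$, then $Y'=0$ and $\tilde f=0$, so (22) holds trivially.

**Return to $R$.** We have
$$R(\tilde f)-R(h)=R'(\tilde f)-R'(h)-2P\big(b\,(\tilde f-h)\big).$$
The last term is at most $2^{-12}\|\tilde f-h\|^2+2^{12}\|b\|^2$ in absolute value. By (20) and (22), with probability at least $1-4\delta'=1-\delta$,
$$R(\tilde f)\le R(h)+Cm^2(w_k+t)/N.$$
Since $N\ge n/5$ and $t\le C(1+\log(1/\delta)+\log\log n)$, the theorem follows. ∎

## 9. Lower bounds

**Proof of Proposition 4.** We adapt the classical argument of [11]. Let $q=\lfloor\log_2(\lfloor p/s\rfloor+1)\rfloor\ge1$ and $D=sq$. Then $\log(ep/s)\le q+2\le3q$, so $D\ge H(s)/3$.

Let $U=\{1,\dots,s\}\times\{1,\dots,q\}$ and $\mathcal X=U\cup\{0\}$. The dictionary consists of the indicators of the nonempty subsets of each row $\{i\}\times\{1,\dots,q\}$. There are $s(2^q-1)\le p$ of them, and we repeat one if necessary to reach $p$ functions. For every $S\subseteq U$, the function $m\mathbf 1_S$ is $s$-sparse.

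Let $X$ put mass $\alpha/D$ on each point of $U$ and mass $1-\alpha$ on $0$. Draw $S\subseteq U$ uniformly at random, and set $Y=m\mathbf 1_S(X)$. The comparator has risk zero.

Given the sample, the labels of the unseen points of $U$ are independent and uniform on $\{0,m\}$. So, with conditional probability at least $1/2$, the estimator errs by at least $m/2$ on at least half of these points. We use two choices of $\alpha$.

* Take $\alpha=\min\{1,D/(4n)\}$. The expected number of observations in $U$ is at most $D/4$. Hence at least $D/2$ points are unseen with probability at least $1/2$. It follows that $R(\hat f)\ge\alpha m^2/16$ with probability at least $1/4\ge\delta$.
* Take $\alpha=\min\{1/2,\ \log(1/(2\delta))/(2n)\}$. All of $U$ is unseen with probability $(1-\alpha)^n\ge e^{-2\alpha n}\ge2\delta$. It follows that $R(\hat f)\ge\alpha m^2/8$ with probability at least $\delta$.

In each case the same bound holds for some fixed $S$. Since $\log(1/(2\delta))\ge\frac12\log(1/\delta)$, the better of the two choices proves the claim. ∎

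**Estimators of the form $f_{\hat\theta}$ cannot satisfy (3).** This phenomenon is known [19, 23], and here is a short example. Take $p=1$, $\phi_1(x)=x$ and $m=1$. Let $\theta_0$ be the output of the estimator when all observations equal $(1,1)$.

If $\theta_0\le1/2$, the excess risk is at least $1/4$ under the point mass at $(1,1)$. If $\theta_0>1/2$, move mass $\epsilon$ from $(1,1)$ to $(1/\epsilon,0)$. With probability at least $(1-\epsilon)^n$ the risk is then at least $1/(4\epsilon)$, whereas $R(0)\le1$. Letting $\epsilon\to0$ shows that (3) fails. A bound as general as (3) therefore requires leaving the linear span of the dictionary.
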